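\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,booktabs,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\title{The least number of reactions needed for a bifurcation\\ in a mass-action network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many reactions a mass-action network needs in order that its rate constants unfold a given bifurcation, and we answer in every codimension $c$. For two species, we sort the equilibria with nonzero Jacobian matrix into types, which include the fold, Andronov--Hopf and Bogdanov--Takens bifurcations of all orders. The least number of reactions is exactly $c+3$ for the folds, and exactly $c+2$ for every other type. For $n$ species, every jet of a vector field at an equilibrium, however degenerate, is versally unfolded by a network with at most $c+n^2+n+2$ reactions. Thus the lower bound $c+2$ of Banaji, Boros and Hofbauer is sharp, up to an additive constant, for every singularity. If conservation laws are allowed, then every bifurcation in dimension $r$, local or global, needs exactly $\max(r,c)+1$ reactions. Moreover, a network with $r+1$ reactions approximates any given family of $r$-dimensional vector fields as the stoichiometric class varies. In particular, three reactions can produce any number of limit cycles.
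\end{abstract}

\section{Introduction}

This paper concerns the restrictions which the number of reactions places on the bifurcations of a mass-action network. Banaji, Boros and Hofbauer \cite{BBH} found two such restrictions for networks with $n$ species and no conservation laws: a bifurcation of codimension $c$ needs at least $c+2$ reactions, and a cusp needs at least $n+3$. They also enumerated the planar, quadratic, trimolecular networks with at most four reactions which admit each generic bifurcation of equilibria, and proposed to look for bifurcations of codimension three among quadratic networks with five reactions. Enumeration can treat only one size at a time. Our aim is to find the least number of reactions in all codimensions at once. This forces us to let the molecularity grow, since bounded rank and bounded molecularity leave only a finite-dimensional space of vector fields.

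We begin with two species. To a planar equilibrium with nonzero Jacobian matrix we attach two integers: its multiplicity $p$, and a number $l$ which measures how well a Dulac function can cancel the divergence. For each type $(p,l)$, Theorem~\ref{thm:planar} gives the least number of reactions exactly; see Table~\ref{tab:types}. It is $c+3$ if the trace is nonzero, and $c+2$ otherwise. So the two obstructions found in \cite{BBH} are the only ones for these types. The molecularity required is $O(c^2)$.

With more species there is no such list, and we work with an arbitrary jet of a vector field. Theorem~\ref{thm:versal} shows that a jet whose orbit has codimension $c$ is versally unfolded by a network with $c+O(n^2)$ reactions. The order of the jet does not enter the bound.

We then allow conservation laws. Here Theorem~\ref{thm:global} gives one exact formula for all bifurcations, including those of periodic and homoclinic orbits: in dimension $r$ and codimension $c$, the least number of reactions is $\max(r,c)+1$. If the conserved quantities may serve as parameters, then $r+1$ reactions always suffice (Theorem~\ref{thm:families}). Hence the bound of \cite{BBH} has no analogue in that setting.

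Let us compare with earlier work. Three reactions suffice for an Andronov--Hopf bifurcation, although not in a quadratic, trimolecular network \cite{BBH3}. Boros and Hofbauer found a three-reaction system with four limit cycles \cite{BH}, and small mass-conserving networks with up to three \cite{BH2}. Banaji \cite{Ban} studies the computation of folds and cusps in general networks. Erban and Kang \cite{EK} and Plesa \cite{Ple} construct networks with arbitrarily many limit cycles, and \cite{Ple} gives a general method for turning polynomial systems into networks. In these constructions the number of reactions grows with the number of cycles or of monomials. Gasull and Santana \cite{GS} bound from below the number of limit cycles of planar systems with a given number of monomials. That is a different question from ours, as it does not require the coefficients to unfold a single degenerate point.

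Section~\ref{sec:prelim} contains the definitions and the lower bounds. Sections~\ref{sec:planar}, \ref{sec:versal} and \ref{sec:global} treat two species, $n$ species, and networks with conservation laws, and can be read independently of one another. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Basic definitions}

A \emph{network} with $n$ species and $m$ reactions consists of reactant vectors $a_j\in\Z^n_{\ge0}$ and reaction vectors $w_j\in\Z^n\setminus\{0\}$ such that $a_j+w_j\in\Z^n_{\ge0}$, for $j=1,\dots,m$. Its \emph{molecularity} is the largest coordinate sum of any $a_j$ or $a_j+w_j$. With rate constants $\kappa\in\R^m_+$ it defines the vector field
\[
F_\kappa(x)=\sum_{j=1}^m\kappa_j\,x^{a_j}\,w_j
\]
on the positive orthant $\R^n_+$. The \emph{rank} is the dimension of the span of the $w_j$. The cosets of this span meet $\R^n_+$ in the \emph{positive stoichiometric classes}.

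Let $J^k$ be the space of polynomial vector fields of degree at most $k$ on $\R^n$, where $k\geq1$. Let $J^k_0$ consist of those which vanish at $0$, and $H^j$ of those which are homogeneous of degree $j$. The group $G$ of $k$-jets of pairs $(\varphi,\rho)$, with $\varphi$ a local diffeomorphism fixing $0$ and $\rho$ a positive function, acts on $J^k_0$ by $V\mapsto\rho\,\varphi_*V$. A \emph{local bifurcation of codimension $c$} is a $G$-invariant submanifold $\Sigma\subset J^k_0$ of codimension $c$ in $J^k_0$. A network with $n$ species \emph{unfolds} $\Sigma$ if its jet map
\[
\R^n_+\times\R^m_+\to J^k,\qquad (x,\kappa)\mapsto\text{the Taylor polynomial of order $k$ of $F_\kappa$ at $x$},
\]
meets $\Sigma$ transversely at some point. For the classical bifurcations this is the usual transversality condition \cite{Kuz}. It forces the rank to be $n$, as one sees from the constant terms.

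We use two standard facts without comment. A transverse intersection persists under $C^1$-small perturbations of the map. It also persists if the map is followed by diffeomorphisms of $J^k$ which preserve $\Sigma$ and depend smoothly on $(x,\kappa)$.

\subsection{Lower bounds}

The next lemma restates the two obstructions of \cite{BBH} in the generality we need.

\begin{lemma}\label{lem:lower}
If a network with $n$ species and $m$ reactions unfolds a local bifurcation $\Sigma$ of codimension $c$, then $m\ge c+2$. Suppose also that, for each $V\in\Sigma$, we have $DV\in\Sigma$ for all diagonal matrices $D$ near the identity. Then $m\ge c+n+1$.
\end{lemma}
\begin{proof}
Near the transverse point, the preimage $P$ of $\Sigma$ is a manifold of dimension $(n+m)-(n+c)=m-c$. For $\delta\in\R^n_+$ and $\tau>0$, put $D=\operatorname{diag}(\delta)$ and consider $x\mapsto Dx$, $\kappa_j\mapsto\tau\delta^{-a_j}\kappa_j$. This is a free action of a group of dimension $n+1$. It replaces the jet $V$ by a linear conjugate of $\tau D^{-1}V$. The two-dimensional subgroup with $D$ scalar therefore preserves $P$. Under the additional hypothesis, $P$ contains a neighbourhood of the point in its full orbit.
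\end{proof}

\subsection{Signed systems}

A \emph{signed system with $m$ terms} is a family $\sum_{j=1}^m t_jx^{a_j}w_j$, where $a_j\in\Z^n_{\ge0}$ and $w_j\in\mathbb{Q}^n\setminus\{0\}$ are fixed and $(x,t)$ ranges over $\R^n\times\R^m$. Such a system is made chemical by the familiar device of multiplying by a monomial; compare \cite{HS}.

\begin{lemma}\label{lem:signed}
Suppose that the jet map of a signed system with $m$ terms meets a local bifurcation $\Sigma$ transversely at a point where all $x_i$ and all $t_j$ are nonzero. Then a network with at most $m$ reactions unfolds $\Sigma$. If all entries of the $w_j$ lie in $\{-1,0,1\}$, its molecularity exceeds the degree of the signed system by at most $2n$.
\end{lemma}
\begin{proof}
Substitutions $x_i\mapsto-x_i$ take signed systems to signed systems, so we may assume $x\in\R^n_+$. Rescale each $w_j$ so that it is integral and $t_j>0$. Choose $b\in\Z^n_{\ge0}$ with $b+w_j\ge0$ for all $j$. The network with reactant vectors $a_j+b$ and reaction vectors $w_j$ has as its vector field $x^b$ times the signed system. (If two reactions coincide, we merge them.) Multiplication by $x^b$ preserves $\Sigma$. For the last claim take $b=(1,\dots,1)$.
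\end{proof}

\section{Two species}
\label{sec:planar}

\subsection{Types of planar equilibria}

Let $V=(V_1,V_2)$ be a planar vector field with $V(0)=0$ and nonzero linear part. We work in the ring $\mathcal O$ of formal power series, with maximal ideal $\m$. The \emph{type} of $V$ is the pair $(p,l)$, where
\[
p=\dim\mathcal O/(V_1,V_2),\qquad
l=\sup\{\,i\ge1:\ \dv(\rho V)\in\m^{i-1}\text{ for some }\rho\in\mathcal O\text{ with }\rho(0)>0\,\}.
\]
Both numbers are invariant under changes of coordinates and of time, since a change of area form can be absorbed in $\rho$. If they are finite, they are determined by the jet of order $k=p+l$. We write $\Sigma_{p,l}\subset J^k_0$ for the set of jets of type $(p,l)$. Note that $p=1$ means that the Jacobian determinant is nonzero, and $l=1$ that the trace is nonzero.

\begin{theorem}\label{thm:planar}
Let $p,l$ be positive integers with $(p,l)\ne(1,1)$. The set $\Sigma_{p,l}$ is empty if $p+1$ divides $l$. Otherwise it is a local bifurcation of codimension
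\[
c=p+l-2-\Bigl\lfloor\frac{l}{p+1}\Bigr\rfloor,
\]
and the least number of reactions in a two-species network which unfolds it is $c+3$ if $l=1$, and $c+2$ if $l\ge2$. This number is attained with molecularity at most $p+l^2+4$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
bifurcation & $(p,l)$ & codimension & least number of reactions\\
\midrule
fold & $(2,1)$ & $1$ & $4$\\
cusp & $(3,1)$ & $2$ & $5$\\
fold of multiplicity $c+1$ & $(c+1,1)$ & $c$ & $c+3$\\
Andronov--Hopf & $(1,3)$ & $1$ & $3$\\
Bautin & $(1,5)$ & $2$ & $4$\\
Andronov--Hopf of order $c$ & $(1,2c+1)$ & $c$ & $c+2$\\
Bogdanov--Takens & $(2,2)$ & $2$ & $4$\\
degenerate Bogdanov--Takens & $(2,4),(2,5),(2,7),\dots$ & $3,4,5,\dots$ & $5,6,7,\dots$\\
nilpotent triple equilibrium & $(3,2)$ & $3$ & $5$\\
\bottomrule
\end{tabular}
\caption{Some cases of Theorem~\ref{thm:planar}. In the rows with $p=1$ the determinant is taken to be positive.}
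\label{tab:types}
\end{table}

\subsection{Lemmas on Li\'enard systems}

Let $\cL\subset J^k$ be the affine space of Li\'enard fields
\begin{equation}\label{eq:lienard}
\dot\xi=\eta-f(\xi),\qquad\dot\eta=-g(\xi),
\end{equation}
and let $\cL_0=\cL\cap J^k_0$. Suppose that $g=a\xi^p+O(\xi^{p+1})$ with $a\neq0$ and $p\geq1$. Define the coordinate $\zeta=\xi+O(\xi^2)$ by $\int_0^\xi g=a\zeta^{p+1}/(p+1)$, and let $\lambda_i(f)$ be the coefficient of $\zeta^i$ in $f$. Multiplying $g$ by a nonzero constant changes neither $\zeta$ nor the functionals $\lambda_i$.

The following two lemmas belong to the normal form theory of planar singularities \cite{Tak,CL,Lor,SZ}. We prove them in the form we need.

\begin{lemma}\label{lem:type}
With $g$ as above and $f(0)=0$, the field \eqref{eq:lienard} has type $(p,l)$, where $l$ is the least positive integer not divisible by $p+1$ with $\lambda_l(f)\ne0$, and $l=\infty$ if there is no such integer.
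\end{lemma}
\begin{proof}
The local algebra is $\R[[\xi]]/(g)$, of dimension $p$. In the coordinates $(\zeta,\eta)$, after division by $d\zeta/d\xi$, the field is $V=(\eta-f)\partial_\zeta-a\zeta^p\partial_\eta$. Put $\omega=\zeta^{p+1}$ and $b=\lambda_l(f)$. Then $f=\Phi(\omega)+b\zeta^l+O(\zeta^{l+1})$ with $\Phi(0)=0$. Let $V^0$ be the field with $\Phi(\omega)$ in place of $f$. For a series $\rho=\rho(\omega,\eta)$,
\[
\dv(\rho V^0)=\zeta^p\bigl[(p+1)\,\partial_\omega\bigl((\eta-\Phi)\rho\bigr)-a\,\partial_\eta\rho\bigr].
\]
Solving in powers of $\eta$, we can make the bracket vanish with $\rho(\omega,0)=1$. This settles the case $l=\infty$. If $l$ is finite, it gives $\dv(\rho V)\equiv-bl\zeta^{l-1}$ modulo $\m^l$.

It remains to show that no other multiplier does better. Suppose $\dv(\rho e^uV)\in\m^l$ for some $u\in\mathcal O$. Then
\[
V^0u\equiv bl\,\zeta^{l-1}\pmod{\m^l}.
\]
Write $l=\nu+(p+1)s$ with $1\le\nu\le p$. The operator $V^0$ lowers exponents of $\zeta$ by one modulo $p+1$, so we may assume $u=\zeta^\nu U(\omega,\eta)$. Then $V^0u=\zeta^{\nu-1}W$, where
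\[
W=(\eta-\Phi)\bigl(\nu U+(p+1)\,\omega\,\partial_\omega U\bigr)-a\,\omega\,\partial_\eta U.
\]
Thus $W$ agrees with $bl\,\omega^s$ in all monomials $\omega^i\eta^j$ with $(p+1)i+j\le(p+1)s$. Give $\omega^i\eta^j$ the weight $2i+j$. These monomials include all those of weight at most $2s$, so the part of $W$ of lowest weight is $bl\,\omega^s$. In particular $U\ne0$.

Among the monomials of $U$ of lowest weight, let $\omega^i\eta^j$ have the largest $j$. Its coefficient, multiplied by $\nu+(p+1)i>0$, is the coefficient of $\omega^i\eta^{j+1}$ in $W$, and $W$ has no monomial of smaller weight. So the lowest part of $W$ involves $\eta$, a contradiction.
\end{proof}

Let $1=i_1<i_2<\cdots$ be the positive integers not divisible by $p+1$, and write $l=i_{d+1}$. Then the number $c$ in Theorem~\ref{thm:planar} equals $p-1+d$. By Lemma~\ref{lem:type}, the set $\Sigma_{p,l}\cap\cL$ is given by the equations
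\begin{equation}\label{eq:stratum}
f(0)=0,\qquad g(0)=\dots=g^{(p-1)}(0)=0,\qquad\lambda_{i_1}(f)=\dots=\lambda_{i_d}(f)=0,
\end{equation}
together with $g^{(p)}(0)\ne0$ and $\lambda_l(f)\ne0$. Now $\lambda_i(f)$ is the coefficient of $\xi^i$ in $f$ plus a linear combination of lower coefficients, with weights depending smoothly on $g$. Hence $\Sigma_{p,l}\cap\cL$ is a submanifold of $\cL_0$ of codimension $c$.

\begin{lemma}\label{lem:slice}
Every jet in $J^k_0$ whose linear part is not a scalar matrix is $G$-equivalent to one in $\cL_0$. The action map $G\times\cL_0\to J^k_0$ is a submersion.
\end{lemma}
\begin{proof}
A nonscalar linear field is conjugate to $L=(\eta-\tau\xi)\partial_\xi-\delta\xi\partial_\eta$ for some $\tau,\delta$. We claim that
\begin{equation}\label{eq:complement}
H^j=[L,H^j]+\operatorname{span}\{\xi^j\partial_\xi,\ \xi^j\partial_\eta\}\qquad(j\ge1).
\end{equation}
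We have $[L,(u,v)]=(Lu+\tau u-v,\ Lv+\delta u)$. So $(A,B)$ lies in $[L,H^j]$ if and only if $B+LA$ lies in the image of $L^2+\tau L+\delta$ on forms of degree $j$. For $i\ge2$ this operator sends $\xi^i\eta^{j-i}$ to $i(i-1)\xi^{i-2}\eta^{j-i+2}$ plus terms of lower degree in $\eta$. Its cokernel is therefore spanned by $\xi^j$ and $\xi^{j-1}\eta$, or equivalently by $\xi^j$ and $L\xi^j$. This proves \eqref{eq:complement}.

The first assertion follows by changing coordinates degree by degree. For the second, let $V\in\cL_0$ have linear part $L$. The tangent space to its orbit contains $[V,Y]$ for $Y\in H^j$, and this equals $[L,Y]$ up to terms of higher degree. By \eqref{eq:complement}, these vectors and the tangent space of $\cL_0$ span $J^k_0$.
\end{proof}

Since $(p,l)\neq(1,1)$, the linear part of a jet in $\Sigma_{p,l}$ is not scalar. The two lemmas show that $\Sigma_{p,l}$ is empty when $p+1$ divides $l$. Otherwise its preimage under the submersion is $G\times(\Sigma_{p,l}\cap\cL)$. So $\Sigma_{p,l}$ is a submanifold of $J^k_0$ of codimension $c$, and $\cL$ is transverse to it in $J^k$. Consequently, \emph{a map into $\cL$ which is transverse to \eqref{eq:stratum} within $\cL$ is transverse to $\Sigma_{p,l}$}.

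\subsection{Proof of Theorem~\ref{thm:planar}}

The lower bounds follow from Lemma~\ref{lem:lower}. Its additional hypothesis holds when $l=1$, since multiplication by a diagonal matrix near the identity preserves the multiplicity and keeps the trace nonzero.

For the construction, put $\xi=y-1$. Let $g_0=(y-1)^p$ if $p\ge2$, and $g_0=(y^2-1)/2$ if $p=1$. Let $E$ be the set of exponents of $y$ which occur in $g_0$. It has $p+1$ elements and contains $0$ and $2$. Let $\lambda_i$ be the functionals belonging to $g_0$. We first assume $l\ge2$, so that $d\ge1$.

\medskip
\noindent\emph{Step 1: the exponents.} We choose positive integers $n_1=1$, $n_2=2$, $n_3,\dots,n_{d+1}$ such that, for each $h=2,\dots,d+1$, the matrix
\[
M_h=\bigl(\lambda_{i_\mu}(y^{n_\nu})\bigr)_{1\le\mu,\nu\le h}
\]
is nonsingular and all maximal minors of its first $h-1$ rows are nonzero.

The first row of $M_2$ is $(1,2)$, and $\det M_2=\lambda_{i_2}(y^2-2y)=\lambda_{i_2}(\xi^2)$. If $p\ge2$, then $\zeta=\xi$ and $i_2=2$, so $\det M_2=1$. If $p=1$, then $\zeta^2=\xi^2+\xi^3/3$ and $i_2=3$, so $\det M_2=-1/3$.

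By the binomial theorem, $\lambda_i(y^N)$ is a polynomial in $N$ of degree exactly $i$. Suppose $n_1,\dots,n_h$ have been chosen, and expand along the new column. We see that $\det M_{h+1}$ is a polynomial in $n_{h+1}$ of degree exactly $i_{h+1}$, and that each of the $h$ new minors is a polynomial of degree exactly $i_h$. The remaining minor is $\det M_h$. At most $(h+1)l\le l^2$ values are excluded, so we can choose $n_{h+1}\le l^2+1$.

The kernel of the first $d$ rows of $M_{d+1}$ is spanned by a vector $(s_1,\dots,s_{d+1})$ with no zero entry. Normalise it by $s_1=1$. Then $f_0=\sum_\nu s_\nu y^{n_\nu}$ satisfies
\[
\lambda_{i_1}(f_0)=\dots=\lambda_{i_d}(f_0)=0,\qquad\lambda_l(f_0)\neq0.
\]

\medskip
\noindent\emph{Step 2: the system.} Fix a nonzero rational $\beta$ and $\gamma\in\{0,1\}$, and consider
\begin{equation}\label{eq:system}
\dot y=\kappa x-\gamma\alpha_0-\beta\alpha_2y^2-\sum_{\nu=3}^{d+1}t_\nu y^{n_\nu},
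\qquad
\dot x=-\dot y-\sum_{i\in E}\alpha_iy^i.
\end{equation}
Each of the parameters $\kappa,\alpha_i,t_\nu$ multiplies one monomial and one fixed nonzero vector. So \eqref{eq:system} is a signed system with $1+(p+1)+(d-1)=c+2$ terms. For $\kappa\ne0$, the linear change $z=\kappa(x+y)$ turns it into $\dot y=z-f(y)$, $\dot z=-g(y)$, where
\[
f=\gamma\alpha_0+\kappa y+\beta\alpha_2y^2+\sum_{\nu=3}^{d+1}t_\nu y^{n_\nu},\qquad
g=\kappa\sum_{i\in E}\alpha_iy^i.
\]
In these coordinates the jet at every point lies in $\cL$.

Take any $\kappa\ne0$, and put $\alpha_2=\kappa s_2/\beta$ and $t_\nu=\kappa s_\nu$. Choose the other $\alpha_i$ so that $g$ is a multiple of $g_0$. All parameters are then nonzero, and $f-\kappa f_0$ is constant. By Lemma~\ref{lem:type}, the equilibrium $y=1$, $z=f(1)$ has type $(p,l)$. Changing $\gamma$ from $0$ to $1$ changes its $x$-coordinate by $\alpha_0/\kappa$, so we can choose $\gamma$ to make $x\ne0$.

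\medskip
\noindent\emph{Step 3: transversality.} The $\alpha_i$ vary the $(p-1)$-jet of $g$ at $y=1$ freely, and $x$ varies $z-f(1)$ without changing $g$. So the jet map is transverse to the first $p+1$ equations in \eqref{eq:stratum}. Now keep $y=1$, and vary $\kappa$, the $t_\nu$, and a common factor of all the $\alpha_i$, adjusting $x$ so that $z=f(1)$. These variations preserve the first $p+1$ equations and the functionals $\lambda_i$. They change the coefficients of $y^{n_1},\dots,y^{n_{d+1}}$ in $f$ independently. The first $d$ rows of $M_{d+1}$ have rank $d$, so the remaining equations are also met transversely.

Lemma~\ref{lem:signed} now gives a network with $c+2$ reactions. If $l=1$, we use \eqref{eq:system} with $\beta=0$, $\gamma=1$, no terms $t_\nu$, and $g$ a nonzero multiple of $g_0$. Then $\lambda_1(f)=\kappa\ne0$, there are $p+2=c+3$ terms, and only the first part of Step~3 is needed. Finally, for $\beta\in\{0,1\}$ all vectors in \eqref{eq:system} have entries in $\{-1,0,1\}$, and the degree is at most $p+l^2$. This gives the bound on the molecularity. \qed

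\begin{remark}
We add two comments on Theorem~\ref{thm:planar}.
\begin{enumerate}[(a)]
\item For $l\ge2$, the leading coefficients $a$ and $b$ in Lemma~\ref{lem:type} are fixed nonzero multiples of $\kappa^2/\beta$ and $\kappa$. As $\kappa$ and $\beta$ vary, $(a,b)$ runs through a dense subset of $\R^2$, and $\beta=\pm1$ already gives all four pairs of signs. So $c+2$ reactions suffice for both the supercritical and the subcritical cases, and for each of the saddle, focus and elliptic cases of type $(3,2)$.
\item The common factor of the $\alpha_i$ does not move the roots of $g$. Letting $\alpha_2$ appear in $f$ as well turns this factor into an unfolding parameter. This is what brings the count down from $c+3$ to $c+2$.
\end{enumerate}
\end{remark}

\begin{example}
For $(p,l)=(2,4)$ we may take $(n_1,n_2,n_3)=(1,2,4)$ and $f=8y-6y^2+y^4$. The construction gives
\[
2\X+\Y\xrightarrow{8}\X\qquad \X+3\Y\xrightarrow{6}\X+4\Y\qquad \X+5\Y\xrightarrow{1}4\Y\qquad \X+2\Y\xrightarrow{12}2\X+2\Y\qquad \X+\Y\xrightarrow{6}\Y.
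\]
After division by $xy$, and with $z=8(y-x)$, the equations are $\dot y=z-f(y)$ and $\dot z=48(y-1)^2$, where $f=3+4\xi^3+\xi^4$. So the equilibrium $(5/8,1)$ is a degenerate Bogdanov--Takens point of codimension three, and the five rate constants unfold it.
\end{example}

\section{Any number of species}
\label{sec:versal}

The $G$-orbit of any $V\in J^k_0$ is a semialgebraic submanifold, and so a local bifurcation. Unfolding it is the strongest requirement one can make at $V$: a network which does so is versal for the $k$-jet, and unfolds every local bifurcation in $J^k_0$ containing $V$. The codimension of the orbit counts all moduli of the jet as well as its degeneracies.

\begin{theorem}\label{thm:versal}
Let $V\in J^k_0$ be any jet on $\R^n$, and let $c$ be the codimension of its orbit. The least number $m$ of reactions in an $n$-species network which unfolds the orbit satisfies
\[
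c+2\ \le\ m\ \le\ c+n^2+n+2.
\]
\end{theorem}

A slow reaction of very high molecularity can change the terms of degree $j$ while hardly affecting those of lower degree. We use this to spend one reaction on each coefficient of a normal form. (Monomials of high degree have been used before to create additional limit cycles; see \cite{GS}.) We first describe orbits degree by degree.

Let $U\subset G$ be the subgroup of pairs with $D\varphi(0)=I$ and $\rho(0)=1$. It is a unipotent real algebraic group of codimension $n^2+1$ in $G$. Let $V^{(j)}$ be the $j$-jet of $V$, and let $O_j\subset J^j$ be its $U$-orbit.

\begin{lemma}\label{lem:affine}
For $2\le j\le k$ there are a surjective linear map $\pi_j\colon H^j\to\R^{q_j}$ and a smooth map $\sigma_j\colon O_{j-1}\to\R^{q_j}$ such that
\[
O_j=\{P+h:\ P\in O_{j-1},\ h\in H^j,\ \pi_jh=\sigma_j(P)\}.
\]
\end{lemma}
\begin{proof}
The group $U$ acts linearly on $J^j_0$ and trivially on $H^j$. Therefore $u\mapsto uV^{(j)}-V^{(j)}$ is a homomorphism from the stabiliser of $V^{(j-1)}$ to $H^j$. This stabiliser is an algebraic subgroup of a unipotent group, and so is connected. Its image is thus a linear subspace $T_j$. For each $u\in U$, the fibre of $O_j$ over $uV^{(j-1)}$ is $uV^{(j)}+T_j$. Let $\pi_j$ be the projection onto $H^j/T_j$. The resulting map $\sigma_j$ is smooth because $U\to O_{j-1}$ has smooth local sections.
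\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:versal}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound we take all jets at the point $\mathbf 1=(1,\dots,1)$, in the variable $\xi=x-\mathbf1$. The jet of a signed system is then a linear function of $t$. Let $m_j$ be the codimension of $O_j$ in $J^j$. We show by induction that \emph{there is a signed system with $m_j$ terms whose $j$-jet, as a function of $t$, meets $O_j$ transversely}. At this stage some coordinates of $t$ may vanish at the intersection.

The orbit $O_1$ is a point. The $n^2+n$ terms $e_i$ and $x_he_i$, where the $e_i$ are the unit vectors, give a basis of $J^1$. This settles $j=1$.

Suppose the claim holds for $j-1$. The fields $(a\cdot\xi)^jw$ with $a\in\Z^n_{\ge0}$ and $w\in\Z^n$ span $H^j$. Choose $q_j$ of them, $(a_\nu\cdot\xi)^jw_\nu$, whose images under $\pi_j$ form a basis. For a positive integer $N$, add to the system the terms
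\[
s_\nu\,j!\,N^{-j}\,x^{Na_\nu}w_\nu,\qquad\nu=1,\dots,q_j,
\]
with new parameters $s_\nu$. As $N\to\infty$, the $j$-jet of the enlarged system converges, as a linear function of $(t,s)$, to
\[
P(t)+h(t)+\sum_\nu s_\nu(a_\nu\cdot\xi)^jw_\nu.
\]
Here $P(t)\in J^{j-1}$ and $h(t)\in H^j$ come from the old system. Choose $t$ where $P$ meets $O_{j-1}$ transversely. The equations of Lemma~\ref{lem:affine} are then a nonsingular linear system for $s$, and $s$ does not affect $P$. So the limit map meets $O_j$ transversely, and the same holds for large $N$. The number of terms is $m_{j-1}+q_j=m_j$, which completes the induction.

We now make all parameters nonzero. Let $t^*$ be the transverse point for $j=k$. The jets of the $m_k$ terms form a basis of $J^k$ modulo the tangent space of $O_k$. Let $\theta_i(a,w)$ be the coordinates of the jet of $x^aw$ in this basis. Each $\theta_i$ is a polynomial in $(a,w)$, and it is not identically zero, as it does not vanish at the $i$th term. Choose $a\in\Z^n_{\ge0}$ and $w\in\Z^n$ at which no $\theta_i$ vanishes, and add the term $\varepsilon x^aw$. By the implicit function theorem the intersection moves to
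\[
t_i(\varepsilon)=t_i^*-\varepsilon\,\theta_i(a,w)+o(\varepsilon).
\]
For small $\varepsilon\ne0$, all $m_k+1$ parameters are nonzero.

As $O_k$ lies in the orbit $GV$, the jet map is also transverse to $GV$, and Lemma~\ref{lem:signed} applies. Finally, $\dim GV\le\dim O_k+n^2+1$, and $GV$ has codimension $c+n$ in $J^k$. Hence $m_k+1\le c+n^2+n+2$.
\end{proof}

\begin{remark}
Some dependence on $n$ is necessary. For $k=1$ and $V=0$ we have $c=n^2$, and Lemma~\ref{lem:lower} gives $m\ge c+n+1$.
\end{remark}

\section{Networks with conservation laws}
\label{sec:global}

We now fix the rank $r$ and leave the number of species free. Let $K\subset\R^r$ be a closed ball, and let $k\ge1$. By a \emph{bifurcation of codimension $c\ge0$ in dimension $r$} we mean a nonempty $C^1$ submanifold $S$ of codimension $c$ in $C^k(K,\R^r)$ such that
\begin{enumerate}[(i)]
\item $S$ is invariant under multiplication by positive constants;
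\item every field in $S$ has a forward orbit contained in $K$.
\end{enumerate}
For suitable $k$, the usual bifurcations of equilibria, periodic orbits and homoclinic loops are described by such manifolds; see \cite{Sot} for the planar case in codimension one. A network of rank $r$ \emph{unfolds} $S$ if there are a smooth embedding $\varphi$ of $K$ in a positive stoichiometric class and a smooth function $\rho>0$ on $K$ such that
\[
\kappa\mapsto\rho\,\varphi^*F_\kappa
\]
meets $S$ transversely at some $\kappa\in\R^m_+$. The class, $\varphi$ and $\rho$ do not depend on $\kappa$.

\begin{theorem}\label{thm:global}
For every bifurcation of codimension $c$ in dimension $r$, the least number of reactions in a network of rank $r$ which unfolds it is $\max(r,c)+1$. This number is attained by a network in which every reaction conserves the number of molecules.
\end{theorem}

\subsection{Prescribing the reaction rates}

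Adding a linearly dependent species changes neither the rank nor the number of reactions. This is the enlargement E3 of inheritance theory (see \cite{BBH}), where it serves to preserve a given behaviour. We use it instead to create new behaviour.

\begin{lemma}\label{lem:approx}
On a closed ball in $\R^N$, every smooth positive function is a $C^k$-limit of functions
\[
\kappa\prod_i(T_i+b_i\cdot z)^{a_i},\qquad\kappa>0,\quad T_i\in\R,\quad b_i\in\Z^N,\quad a_i\in\Z,
\]
in which every factor is positive on the ball.
\end{lemma}
\begin{proof}
The logarithms of these functions form an additive group containing the constants. Its $C^k$-closure $\mathcal A$ is also a group. Fix $b\in\Z^N$, $d\ge1$ and $\theta>0$. For a large integer $M$, put $\delta=(\theta/M)^{1/d}$. Then
\[
M\sum_{i=0}^d(-1)^{d-i}\binom di\log(1+i\delta\,b\cdot z)\ \longrightarrow\ (-1)^{d-1}(d-1)!\,\theta\,(b\cdot z)^d
\]
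in $C^k$ as $M\to\infty$, since the sum is the $d$th difference of $\tau\mapsto\log(1+\tau\,b\cdot z)$ with step $\delta$. The left side has integer coefficients and belongs to $\mathcal A$. So $\mathcal A$ contains all real multiples of $(b\cdot z)^d$. These span the forms of degree $d$, and polynomials are $C^k$-dense.
\end{proof}

\begin{lemma}\label{lem:realise}
Let $v_1,\dots,v_m\in\Z^r\setminus\{0\}$ span $\R^r$, and let $g_1,\dots,g_m$ be smooth positive functions on a closed ball in $\R^r$. There are a network of rank $r$ with at most $m$ reactions, each conserving the number of molecules, and an affine embedding of the ball in a positive stoichiometric class, such that the mass-action equations on the ball are
\[
\dot z=R(z)\sum_js_j\,\tilde g_j(z)\,v_j.
\]
Here $R>0$, each $s_j$ is a fixed positive multiple of the $j$th rate constant, and $\tilde g_j$ is as close to $g_j$ in $C^k$ as we please.
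\end{lemma}
\begin{proof}
Approximate each $g_j$ by a function $\tilde g_j$ from Lemma~\ref{lem:approx}, and list all the affine factors which occur. Add to the list $T+z_1,\dots,T+z_r$, with $T$ large. If necessary, add one more positive affine function so that the linear parts sum to zero. The list is a map $\ell(z)=x^0+Bz$, where $B$ is an integer matrix of rank $r$ with zero column sums. Each $\tilde g_j$ is a positive multiple of $\ell^{a_j}$ for an integer vector $a_j$.

Take one species for each entry of $\ell$. Give the $j$th reaction the reaction vector $Bv_j$ and the reactant vector $a_j+a_*$, where the integer vector $a_*$ is so large that all reactant and product vectors are nonnegative. (If two reactions coincide, we merge them and add their rate constants.) On the class $x=\ell(z)$ the equations have the stated form, with $R=\ell^{a_*}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

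Suppose that a network with $m$ reactions unfolds $S$. By (i), scaling all rate constants together is tangent to $S$, so $c\le m-1$. By (ii), some forward orbit stays in a compact subset of the positive orthant. Any limit of the time averages of the rates $\kappa_jx^{a_j}$ along it is a positive linear relation among the $w_j$. So $r\le m-1$.

For the converse, write $S$ locally as the zero set of a $C^1$ submersion $\Psi$ to $\R^c$. Smooth fields are dense. We can therefore choose $c$ smooth fields transverse to $S$, and move a smooth approximation of a point of $S$ along them until it lies in $S$. So $S$ contains a smooth field $V$. Let $\Lambda=D\Psi(V)$. This continuous linear map sends the smooth fields onto $\R^c$.

\medskip
\noindent\emph{Step 1: the coordinates.} For a smooth embedding $\psi\colon K\to\R^r$, define
\[
M_\psi\colon\R^r\to\R^c,\qquad M_\psi v=\Lambda\bigl((D\psi)^{-1}v\bigr).
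\]
Choose $\psi$ so that $M_\psi$ has the largest possible rank. We claim that this rank is $\min(r,c)$. Otherwise there are a vector $v\ne0$ with $M_\psi v=0$ and a smooth field $Y$ with $\Lambda Y$ outside the image of $M_\psi$. Extend $\psi_*Y$ smoothly to $\R^r$, and integrate in the direction $v$ to get $u\colon\R^r\to\R^r$ with $\partial_vu=\psi_*Y$. For small $\varepsilon$, the map $\psi_\varepsilon=(\mathrm{id}-\varepsilon u)\circ\psi$ is an embedding, and
\[
(D\psi_\varepsilon)^{-1}v=(D\psi)^{-1}v+\varepsilon Y+O(\varepsilon^2).
\]
Thus $M_{\psi_\varepsilon}\to M_\psi$ and $\varepsilon^{-1}M_{\psi_\varepsilon}v\to\Lambda Y$. So $M_{\psi_\varepsilon}$ has larger rank for small $\varepsilon\neq0$, a contradiction.

\medskip
\noindent\emph{Step 2: the rates.} Let $v_1,\dots,v_r$ be the unit vectors, let $v_{r+1}=-v_1-\dots-v_r$, and put $E_j=(D\psi)^{-1}v_j$. Write $V=\sum_{i\le r}f_iE_i$. For a constant $T$, set $g_i=T+f_i$ for $i\le r$, and $g_{r+1}=T$. Then
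\begin{equation}\label{eq:decomp}
V=\sum_jg_jE_j.
\end{equation}
We have $T^{-1}\Lambda(g_iE_i)\to M_\psi v_i$ as $T\to\infty$. So for large $T$ the $g_j$ are positive, and the vectors $\Lambda(g_jE_j)$ span a space of dimension at least $\min(r,c)$.

Suppose this space is not $\R^c$. The fields $hE_i$, with $i\le r$ and $h$ smooth and positive, span all smooth fields. So some $\Lambda(hE_i)$ lies outside the space. Split the term $g_iE_i$ into $(g_i-\varepsilon h)E_i$ and $\varepsilon hE_i$, with $\varepsilon>0$ small. This preserves \eqref{eq:decomp} and positivity, and raises both the dimension and the number of terms by one. Repeating this, we reach a decomposition \eqref{eq:decomp} with at most $\max(r,c)+1$ terms in which the vectors $\Lambda(g_jE_j)$ span $\R^c$.

\medskip
\noindent\emph{Step 3: the network.} The linear map $s\mapsto\sum_js_jg_jE_j$ meets $S$ transversely at $s=(1,\dots,1)$. Extend the functions $g_j\circ\psi^{-1}$ to smooth positive functions on a ball containing $\psi(K)$. Apply Lemma~\ref{lem:realise} to them and to the corresponding vectors $v_j$, and take $\varphi=\ell\circ\psi$ and $\rho=1/(R\circ\psi)$. Then
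\[
\rho\,\varphi^*F_\kappa=\sum_js_j\,(\tilde g_j\circ\psi)\,E_j.
\]
If the approximation is close enough, this map also meets $S$ transversely, at a point with all $s_j>0$. \qed

\subsection{Conserved quantities as parameters}

\begin{theorem}\label{thm:families}
Let $V(z,\mu)$ be a smooth family of vector fields on $K\subset\R^r$, with $\mu$ in a closed ball $P\subset\R^q$. Let $k\ge1$ and $\varepsilon>0$. There are a network of rank $r$ with $r+1$ reactions, fixed rate constants, and an affine map $\ell$ from $K\times P$ to the positive orthant, with the following property. Each $\ell(\cdot,\mu)$ embeds $K$ in a stoichiometric class, and the equations there are
\[
\dot z=R(z,\mu)\,\tilde V(z,\mu),\qquad R>0,\qquad\|\tilde V-V\|_{C^k(K\times P)}<\varepsilon.
\]
\end{theorem}
\begin{proof}
Extend $V$ smoothly to a ball in $\R^{r+q}$. As in Step~2, with $\psi$ the identity, write $V=\sum_{j=1}^{r+1}g_j(z,\mu)v_j$ with $g_j>0$. Repeat the proof of Lemma~\ref{lem:realise}, applying Lemma~\ref{lem:approx} in the variables $(z,\mu)$. The list of factors is now $\ell=x^0+Bz+B'\mu$. The reaction vectors are still $Bv_j$, so $\mu$ only selects the class.
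\end{proof}

Transversality is an open condition. So $r+1$ reactions suffice for a bifurcation of any codimension, if it may be unfolded by varying the class. The theorem also applies to a single vector field, and hyperbolic limit cycles survive $C^1$-small perturbations.

\begin{corollary}\label{cor:three}
Every finite configuration of hyperbolic limit cycles of a smooth planar vector field occurs, with the same nesting and the same stabilities, on one stoichiometric class of a rank-two network with three reactions. In particular, such networks can have arbitrarily many stable limit cycles.
\end{corollary}

\section{Conclusions}
\label{sec:concl}

In each of our three settings, a bifurcation costs about one reaction per unit of codimension. The count is exact for the planar types, and for all bifurcations once conservation laws are allowed. For arbitrary jets in $n$ species it is exact only up to an additive constant, whose best value lies between $n+1$ and $n^2+n+2$.

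Our networks do not have low molecularity. It is $O(c^2)$ in Theorem~\ref{thm:planar}, and we have not estimated it in the other theorems. In particular, we have shown that five reactions on two species suffice for each of the planar types of codimension three, but not that these reactions can be taken quadratic, as proposed in \cite{BBH}.

By the uniform boundedness theorem of \cite{OAI}, the molecularity of a rank-two network bounds the number of limit cycles on each class. By Corollary~\ref{cor:three}, the number of reactions does not. Our examples use more and more species, and we have not settled the remaining case: does the number of reactions bound the number of limit cycles when there are only two species? This is the chemical form of the problem studied in \cite{GS}.

\end{document}
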